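\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sg}{\operatorname{sign}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\epsilon}
\newcommand{\z}{{\bf z}}
\newcommand{\w}{{\bf w}}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\mQ}{\mathsf Q}
\newcommand{\mB}{\mathsf B}
\newcommand{\mS}{\mathsf S}
\newcommand{\step}[2]{\medskip\noindent\textbf{STEP #1: #2}\par\smallskip}
\newenvironment{pf}[1][Proof]{\noindent{\sc #1}.\enspace}{\rule{2mm}{2mm}\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dynamical boundary conditions for the 1-Laplacian]{Dynamical boundary conditions for the 1-Laplacian: measurable data and the sharp rate of approximation by the $p$-Laplacian}
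\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an elliptic $1$-Laplacian equation with a dynamical boundary condition on a Lipschitz domain. We prove well-posedness in the strong sense with no integrability of the data over the boundary. For integrable data, the solution is the limit of those for the $p$-Laplacian, which answers a question of Latorre and Segura de Le\'on. In smooth domains and with absorption, Lipschitz regularity propagates and the error is $O(\sqrt{p-1})$. This order is attained precisely when the Dirichlet condition fails in the sense of traces.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the evolution problem
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
\displaystyle \lambda u-\Div\Big(\frac{Du}{|Du|}\Big)=0 & \mbox{ in }(0,+\infty)\times\Omega\,,\\[3mm]
\displaystyle \omega_t+\Big[\frac{Du}{|Du|},\nu\Big]=g & \mbox{ on }(0,+\infty)\times\Gamma\,,\\[3mm]
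u=\omega & \mbox{ on }(0,+\infty)\times\Gamma\,,\\[1mm]
\omega(0)=\omega_0 & \mbox{ on }\Gamma\,.
\end{array}\right.
\end{equation}
Here $\lambda\ge0$, and $\Omega\subset\R^N$, $N\ge2$, is a bounded domain with Lipschitz boundary $\Gamma$ and outward unit normal $\nu$. As is usual for the $1$-Laplacian, the condition $u=\omega$ is understood in a relaxed sense, and the trace of $u$ may differ from $\omega$.

The problem was introduced by Latorre and Segura de Le\'on \cite{LS}. For smooth $\Omega$ and $\lambda>0$, they obtained a unique strong solution when $\omega_0\in L^2(\Gamma)$ and $g\in L^1_{loc}([0,+\infty);L^2(\Gamma))$. Hauer and Maz\'on \cite{HM} then treated $\lambda=0$ in $C^1$ domains. They proved that the Dirichlet-to-Neumann operator is $m$-completely accretive in $L^1(\Gamma)$. This gives mild solutions and contraction estimates for $L^q$ data, $1\le q\le\infty$, and they showed that these solutions are strong under further assumptions on $g$.

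Our first result removes every integrability assumption over $\Gamma$.

\begin{Theorem}\label{T1}
Let $\lambda\ge0$. Let $\omega_0$ and $g$ be real-valued measurable functions such that
\begin{equation}\label{Hg}
g(\cdot,x)\in L^1_{loc}([0,+\infty))\quad\hbox{for almost all }x\in\Gamma\,.
\end{equation}
Then \eqref{P} has a global strong solution $(u,\omega)$ in the sense of Definition \ref{defsol}, and $\omega$ is unique. If $\lambda>0$, then $u$ is also unique and $u\in C([0,+\infty);L^1(\Omega))$. Moreover:
\begin{itemize}
\item[(a)] Any two solutions satisfy, for $1\le q\le\infty$ and $t>0$,
\[
\|(\omega_1-\omega_2)^+(t)\|_{L^q(\Gamma)}\le\|(\omega_{01}-\omega_{02})^+\|_{L^q(\Gamma)}+\int_0^t\|(g_1-g_2)^+\|_{L^q(\Gamma)}\,ds\,,
\]
and the same inequality without positive parts.
\item[(b)] For almost all $t$ such that $\omega(t)\in L^1(\Gamma)$,
\[
\lambda\|u(t)\|^2_{L^2(\Omega)}+\|u(t)\|_{BV(\Omega)}\le2\|\omega(t)\|_{L^1(\Gamma)}\,.
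\]
\item[(c)] If $\lambda>0$ and $\Omega$ is a union of balls of radius $R$, then, whatever the data, $|u|\le N/(\lambda R)$ and
\[
\lambda\|u(t)\|^2_{L^2(\Omega)}+\|u(t)\|_{BV(\Omega)}\le2\int_\Gamma\min\Big\{|\omega(t)|,\frac N{\lambda R}\Big\}\,.
\]
\end{itemize}
\end{Theorem}

Since the flux is bounded by $1$, condition \eqref{Hg} is necessary for $\omega(\cdot,x)$ to be absolutely continuous. Every smooth domain is covered by (c). The pointwise bound in (c) reflects the boundedness of large solutions; see Moll and Petitta \cite{MP}.

The other results concern an open problem stated in \cite{LS}. Let $(u_p,\omega_p)$ solve, with the same data,
\begin{equation}\label{Pp}
\lambda u_p-\Delta_pu_p=0\ \hbox{ in }\Omega\,,\qquad
\partial_t\omega_p+|\nabla u_p|^{p-2}\partial_\nu u_p=g\,,\quad u_p=\omega_p\ \hbox{ on }\Gamma\,;
\end{equation}
problems of this kind were studied in \cite{AIMT}. Does $(u_p,\omega_p)$ converge to $(u,\omega)$ as $p\to1$? For the parabolic $p$-Laplacian with standard boundary conditions, convergence was proved by T\"olle \cite{To}. We answer the question and determine the order of the error, which requires a regularity theorem.

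We write $Q_T=(0,T)\times\Omega$ and $\Sigma_T=(0,T)\times\Gamma$. The data are called \emph{Lipschitz} if $\omega_0\in W^{1,\infty}(\Gamma)$ and $t\mapsto\|g(t)\|_{W^{1,\infty}(\Gamma)}$ belongs to $L^2(0,T)$.

\begin{Theorem}\label{T2}
Let $\lambda>0$, let $\Gamma$ be smooth and let the data be Lipschitz. Then, for every $1\le q<3/2$,
\[
\sup_{0\le t\le T}\Big(\|\omega(t)\|_{W^{1,\infty}(\Gamma)}+\|u(t)|_\Gamma\|_{W^{1,\infty}(\Gamma)}+\|u(t)\|_{W^{1,q}(\Omega)}\Big)<\infty\,.
\]
\end{Theorem}

\begin{Theorem}\label{T3}
{\rm(a)} Let $\lambda\ge0$, $q\in\{1,2\}$, $\omega_0\in L^q(\Gamma)$ and $g\in L^1(0,T;L^q(\Gamma))$. Then $\omega_p\to\omega$ in $C([0,T];L^q(\Gamma))$ as $p\to1$. If $\lambda>0$, also $u_p\to u$ in $L^q(Q_T)$.

{\rm(b)} Under the assumptions of Theorem \ref{T2}, for $p$ close to $1$,
\begin{equation}\label{rate}
\|\omega_p-\omega\|_{C([0,T];L^2(\Gamma))}+\|u_p-u\|_{L^2(Q_T)}\le C\sqrt{p-1}\,.
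\end{equation}
If the trace of $u$ differs from $\omega$ on a subset of $\Sigma_T$ of positive measure, then $\|u_p-u\|_{L^2(Q_T)}\ge c\sqrt{p-1}$ for some $c>0$ and all $p$ close to $1$. Otherwise, $\|u_p-u\|_{L^2(Q_T)}=o(\sqrt{p-1})$.
\end{Theorem}

By Theorem \ref{T1}(c), the first alternative occurs whenever $\max|\omega_0|>N/(\lambda R)$. So \eqref{rate} is optimal in every smooth domain. We do not claim that it is optimal for the boundary term alone. For $\lambda=0$ we obtain the bound for $\omega_p-\omega$ only up to a logarithmic factor (Proposition \ref{lambda0}).

Theorem \ref{T2} needs no convexity of $\Omega$. It is proved by Bernstein's method, which Porretta \cite{Po} applied to total variation minimizers with Neumann conditions. Here only tangential derivatives are bounded, in the spirit of the estimates of Simon \cite{Si} for the least area problem.

In Theorem \ref{T3}, the function $u_p$ develops a boundary layer of width $p-1$; normal derivatives of size $(p-1)^{-1}$ are studied for $p$-harmonic functions by Peres and Wang \cite{PW}. The energy of the layer is of order $(p-1)|\log(p-1)|$. We cancel it exactly by means of a logarithmic trace inequality.

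Section 2 collects notation and known facts. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5, respectively.

\section{Preliminaries}

Integrals over $\Gamma$ are taken with respect to $\sigma=\mathcal H^{N-1}$. We denote by $L^0$ the space of real-valued measurable functions with the topology of convergence in measure. We set $T_k(s)=\max\{-k,\min\{s,k\}\}$, and $\sg$ is the multivalued sign.

\subsection{Functions of bounded variation}
For $v\in BV(\Omega)$ and $f\in L^1(\Gamma)$ let
\[
\V(v,f)=\int_\Omega|Dv|+\int_\Gamma|v-f|\,.
\]
Then $\|v\|_{BV(\Omega)}=\V(v,0)$ is an equivalent norm on $BV(\Omega)$, and $\V$ is lower semicontinuous in $L^1(\Omega)\times L^1(\Gamma)$. If $v$ and $f$ are bounded, there are uniformly bounded $v_j\in W^{1,1}(\Omega)$ with
\begin{equation}\label{approx}
v_j|_\Gamma=f\,,\qquad v_j\to v\ \hbox{ in }L^1(\Omega)\,,\qquad\int_\Omega|\nabla v_j|\to\V(v,f)
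\end{equation}
(see \cite[Section 5]{An} and \cite{ACM}).

\subsection{Green's formula}
Let $\mathcal Z$ be the set of fields $\z\in L^\infty(\Omega;\R^N)$ with $\|\z\|_\infty\le1$ and $\Div\z\in L^1(\Omega)$. For $\z\in\mathcal Z$ and $v\in BV(\Omega)\cap L^\infty(\Omega)$, Anzellotti \cite{An} defines a measure $(\z,Dv)$ and a normal trace $[\z,\nu]$. They satisfy $|(\z,Dv)|\le|Dv|$, $|[\z,\nu]|\le1$ and
\[
\int_\Omega v\Div\z+\int_\Omega(\z,Dv)=\int_\Gamma[\z,\nu]\,v\,.
\]
The same holds for $v\in BV(\Omega)$ if $\Div\z$ is bounded, or if both $v$ and $\Div\z$ lie in $L^2(\Omega)$. Hence
\begin{align*}
\D(\z;v,f)&:=\V(v,f)+\int_\Omega v\Div\z-\int_\Gamma[\z,\nu]f\\
&=\int_\Omega\big(|Dv|-(\z,Dv)\big)+\int_\Gamma\big(|f-v|-[\z,\nu](f-v)\big)\ge0\,,
\end{align*}
with equality exactly when $(\z,Dv)=|Dv|$ and $[\z,\nu]\in\sg(f-v)$.

Let $v,f$ be bounded and let $S$ be nondecreasing and $1$-Lipschitz. Since $|\nabla Sv_j|+|\nabla(v_j-Sv_j)|=|\nabla v_j|$, property \eqref{approx} and lower semicontinuity give $\V(Sv,Sf)+\V(v-Sv,f-Sf)\le\V(v,f)$. Therefore
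\begin{equation}\label{trunc}
0\le\D(\z;Sv,Sf)\le\D(\z;v,f)\,.
\end{equation}
Green's formula also shows that $[\z_n,\nu]\to[\z,\nu]$ $*$-weakly in $L^\infty(\Gamma)$ whenever $\z_n\to\z$ $*$-weakly in $L^\infty$ and $\Div\z_n\to\Div\z$ in $L^1(\Omega)$.

Finally, we use the solvability of the Dirichlet problem with bounded data.

\begin{Theorem}[\cite{ABCM,ACM}]\label{known}
If $\lambda>0$ and $h\in L^\infty(\Gamma)$, there exist $u\in BV(\Omega)\cap L^\infty(\Omega)$ and $\z\in\mathcal Z$ with $\Div\z=\lambda u$ and $\D(\z;u,h)=0$.
\end{Theorem}

\section{Existence of strong solutions}

\subsection{Associated Dirichlet problem}

\begin{Definition}\label{defD}
Let $h\in L^0(\Gamma)$. A pair $(u,\z)\in L^0(\Omega)\times\mathcal Z$ solves $(D_h)$ if $\Div\z=\lambda u$ and, for every $k>0$, $T_ku\in BV(\Omega)$ and
\[
(\z,DT_ku)=|DT_ku|\ \hbox{ as measures}\,,\qquad[\z,\nu]\in\sg(T_kh-T_ku)\ \hbox{ on }\Gamma\,.
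\]
\end{Definition}

The last two conditions say that $\D(\z;T_ku,T_kh)=0$, and by \eqref{trunc} it suffices to check this for large integers $k$. Also by \eqref{trunc}, $\D(\z;Su,Sh)=0$ for every nondecreasing $1$-Lipschitz $S$ that is constant near $+\infty$ and near $-\infty$. If moreover $S(0)=0$, this gives
\begin{equation}\label{energy}
\lambda\int_\Omega u\,Su+\|Su\|_{BV(\Omega)}\le2\int_\Gamma|Sh|\,.
\end{equation}

The next inequality expresses complete accretivity in the sense of B\'enilan and Crandall \cite{BC}. For $\lambda=0$ and integrable data it is due to \cite{HM}.

\begin{Proposition}\label{kato}
Let $(u_i,\z_i)$ solve $(D_{h_i})$ with parameter $\lambda_i\ge0$, for $i=1,2$. If $\beta$ is bounded, nondecreasing and Lipschitz, then
\begin{equation}\label{K}
\int_\Omega(\lambda_1u_1-\lambda_2u_2)\,\beta(u_1-u_2)\le\int_\Gamma[\z_1-\z_2,\nu]\,\beta(h_1-h_2)\,.
\end{equation}
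The same holds with $u_i^+$ and $h_i^+$ in the arguments of $\beta$.
\end{Proposition}

\begin{pf}
Let $S=T_k$ or $S=T_k^+$, and let $v_{ij}$ be given by \eqref{approx} for the pair $(Su_i,Sh_i)$. Then $\D(\z_i;v_{ij},Sh_i)\to0$ as $j\to\infty$. By Green's formula,
\begin{align*}
&\int_\Omega(\lambda_1u_1-\lambda_2u_2)\beta(v_{1j}-v_{2j})-\int_\Gamma[\z_1-\z_2,\nu]\beta(Sh_1-Sh_2)\\
&\quad=-\int_\Omega\beta'(v_{1j}-v_{2j})\,(\z_1-\z_2)\cdot\nabla(v_{1j}-v_{2j})
\le\|\beta'\|_\infty\sum_{i=1}^2\int_\Omega\big(|\nabla v_{ij}|-\z_i\cdot\nabla v_{ij}\big)\,.
\end{align*}
The last sum equals $\sum_i\D(\z_i;v_{ij},Sh_i)$. Let $j\to\infty$ and then $k\to\infty$.
\end{pf}

Take $\lambda_1=\lambda_2=\lambda$ and $\delta\ge0$, and let $\beta$ approximate $\sg(s)\chi_{\{|s|>\delta\}}$. We get
\begin{equation}\label{cont}
\lambda\int_{\{|u_1-u_2|>\delta\}}|u_1-u_2|\le2\,\sigma(\{|h_1-h_2|>\delta\})\,.
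\end{equation}

\begin{Proposition}\label{U}
For every $\lambda\ge0$ there is a Borel map $U:L^0(\Gamma)\to L^0(\Omega)$ with the following properties.
\begin{itemize}
\item[(i)] For each $h$ there is $\z$ such that $(U(h),\z)$ solves $(D_h)$, and $\|U(h)\|_\infty\le\|h\|_\infty$.
\item[(ii)] If $\lambda>0$, every solution of $(D_h)$ has $u=U(h)$, and $U$ is continuous into $L^1(\Omega)$.
\item[(iii)] For each $k$, the following functional is lower semicontinuous on $L^0(\Gamma)$:
\[
\mathcal E_k(h)=\V(T_kU(h),T_kh)+\lambda\int_\Omega U(h)\,T_kU(h)\,.
\]
\end{itemize}
\end{Proposition}

\begin{pf}
Let $\lambda>0$, and let $(u_n,\z_n)$ solve $(D_{T_nh})$ by Theorem \ref{known}. By \eqref{cont}, $u_n$ converges in $L^1(\Omega)$ to some $u$. A subsequence of $\z_n$ converges $*$-weakly to a field $\z$ with $\Div\z=\lambda u$. By lower semicontinuity, $\D(\z;T_ku,T_kh)\le0$ for all $k$, so $(u,\z)$ solves $(D_h)$. The bound in (i) and statement (ii) follow from \eqref{cont}, and (iii) follows from (ii).

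To treat $\lambda=0$, let $u_\lambda$ be the solution for $\lambda>0$. If $\lambda_1>\lambda_2>0$, then \eqref{K} with positive parts and $\beta=T_1^+$ gives $u_{\lambda_1}^+\le u_{\lambda_2}^+$. The same is true for negative parts. Hence $u_{1/n}$ converges almost everywhere to a function $U(h)$. Inequalities \eqref{energy}, with $S=T_{k+1}-T_k$, and \eqref{cont} yield
\[
|\{|u_\lambda|>k+1\}|\le C\sigma(\{|h|>k\})\,,\qquad
\|\lambda u_\lambda\|_{L^1(\Omega)}\le\lambda k|\Omega|+2\sigma(\{|h|>k\})\,.
\]
So $U(h)$ is finite almost everywhere, and $\lambda u_\lambda\to0$ in $L^1(\Omega)$ as $\lambda\to0$. We pass to the limit as before and obtain (i). The map $U$ is Borel, being a pointwise limit of continuous maps. Since $\Div\z=0$ and $\D\ge0$, we have $\mathcal E_k(h)=\min_v\V(v,T_kh)$. This is a Lipschitz function of $T_kh\in L^1(\Gamma)$, which proves (iii).
\end{pf}

\subsection{The evolution problem}
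It is convenient to allow a general forcing term.

\begin{Definition}\label{defsol}
Let $F\in L^0(\Sigma_T)$. A pair $(u,\omega)\in L^0(Q_T)\times L^0(\Sigma_T)$ is a solution with forcing $F$ if there is $\z\in L^\infty(Q_T;\R^N)$ such that, for almost all $t$, the pair $(u(t),\z(t))$ solves $(D_{\omega(t)})$ and
\begin{equation}\label{int}
\omega(t)=F(t)-\int_0^t[\z(s),\nu]\,ds\,.
\end{equation}
A global strong solution to \eqref{P} is a solution with forcing $F(t)=\omega_0+\int_0^tg$ for every $T>0$.
\end{Definition}

For a strong solution we define $\omega(t)$ by \eqref{int} for all $t$. Then, for almost all $x$, the function $\omega(\cdot,x)$ is absolutely continuous, $\omega(0)=\omega_0$ and $\omega_t+[\z,\nu]=g$.

\begin{Theorem}\label{TF}
For every $F\in L^0(\Sigma_T)$ there is a solution with forcing $F$ and $u(t)=U(\omega(t))$. For any two solutions, the functions $w_i(t)=\int_0^t[\z_i,\nu]\,ds$ satisfy
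\begin{equation}\label{stab}
\sup_{t\le T}\|w_1(t)-w_2(t)\|^2_{L^2(\Gamma)}\le4\int_{\Sigma_T}\min\{|F_1-F_2|,4T\}\,.
\end{equation}
In particular, $F$ determines $\omega$ and $[\z,\nu]$.
\end{Theorem}

\begin{pf}

\step1{Proof of \eqref{stab}.}
Put $w=w_1-w_2$. Then $|w|\le2T$ and $\omega_1-\omega_2=F_1-F_2-w$, so that
\[
|w+T_{2T}(\omega_1-\omega_2)|\le\min\{|F_1-F_2|,4T\}\,.
\]
By \eqref{K} with $\beta=T_{2T}$,
\[
\frac12\frac d{dt}\int_\Gamma w^2\le\int_\Gamma[\z_1-\z_2,\nu]\big(w+T_{2T}(\omega_1-\omega_2)\big)\le2\int_\Gamma\min\{|F_1-F_2|,4T\}\,.
\]

\step2{An explicit scheme.}
Choose functions converging to $F$ in measure, the $n$-th of which takes values $F_i\in L^0(\Gamma)$ on the intervals $(t_{i-1},t_i]$ of a partition with mesh at most $1/n$. Define recursively
\[
h_i=F_i-\sum_{j<i}(t_j-t_{j-1})[\z_j,\nu]\,,
\]
where $(U(h_j),\z_j)$ solves $(D_{h_j})$. Let $\omega^n$ and $\z^n$ equal $h_i$ and $\z_i$ on $(t_{i-1},t_i]$, and put $v^n=[\z^n,\nu]$. Then $(U(\omega^n),\omega^n)$ is an exact solution with forcing $F^n=\omega^n+\int_0^tv^n$. Since $|F^n-F_i|\le1/n$ on $(t_{i-1},t_i]$, we have $F^n\to F$ in measure.

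By \eqref{stab}, $\int_0^tv^n$ converges in $C([0,T];L^2(\Gamma))$. Along a subsequence, $\z^n\to\z$ and $v^n\to v$ $*$-weakly, and $\omega^n\to\omega:=F-\int_0^tv$ almost everywhere.

\step3{Identification of the limit.}
As $U$ is Borel, $u(t)=U(\omega(t))$ has a version in $L^0(Q_T)$. By \eqref{cont}, $\|\lambda U(h)\|_{L^1(\Omega)}\le2\sigma(\Gamma)$ for all $h$. Hence Proposition \ref{U}(ii) gives $\lambda U(\omega^n)\to\lambda u$ in $L^1(Q_T)$. We pass to the limit in Green's formula for $\z^n$ with test functions $\xi(t)\phi(x)$, where $\phi$ runs over a countable dense subset of $C^1(\overline\Omega)$. This shows that $\Div\z(t)=\lambda u(t)$ and $[\z(t),\nu]=v(t)$ for almost all $t$. By Proposition \ref{U}(iii) and Fatou's lemma,
\[
\int_0^T\mathcal E_k(\omega)\,dt\le\liminf_n\int_0^T\mathcal E_k(\omega^n)\,dt=\lim_n\int_{\Sigma_T}v^n\,T_k\omega^n=\int_{\Sigma_T}v\,T_k\omega\,.
\]
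This means that $\int_0^T\D(\z;T_ku,T_k\omega)\,dt\le0$. So the integrand vanishes for almost all $t$ and all integers $k$.
\end{pf}

\subsection{Comparison principle and estimates}\

\smallskip
\begin{pf}[Proof of Theorem \ref{T1}]
Apply Theorem \ref{TF} for $T=1,2,\dots$. The functions $\omega$, $U(\omega)$ and $[\z,\nu]$ do not depend on $T$, so the fields $\z$ can be patched together. The map $t\mapsto\omega(t)$ is continuous into $L^0(\Gamma)$. Hence the claims on $u$ for $\lambda>0$ follow from Proposition \ref{U}(ii).

(a) Let $q<\infty$, and let $\langle s\rangle$ denote either $s^+$ or $|s|$. Put
\[
e=\omega_1-\omega_2\,,\qquad y(t)=\|\langle e(t)\rangle\|_{L^q(\Gamma)}\,,\qquad\gamma(t)=\|\langle g_1-g_2\rangle(t)\|_{L^q(\Gamma)}\,.
\]
We may assume that $y(0)+\int_0^t\gamma<\infty$. Then $y$ is bounded on $[0,t]$, by \eqref{int}. Take bounded nondecreasing Lipschitz functions $\beta$, with $\beta(0)=0$, whose moduli increase to that of $\frac d{ds}\langle s\rangle^q$. Multiply the equation for $e$ by $\beta(e)$, integrate first in time and then over $\Gamma$, and use \eqref{K}. By monotone convergence,
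\[
y(t)^q+q\lambda\int_{Q_t}\langle u_1-u_2\rangle^q\le y(0)^q+q\int_0^t\gamma\,y^{q-1}=:\rho(t)\,.
\]
Since $\rho'\le q\gamma\rho^{1-1/q}$, we conclude that
\begin{equation}\label{contr}
y(t)^q+q\lambda\int_{Q_t}\langle u_1-u_2\rangle^q\le\Big(y(0)+\int_0^t\gamma\Big)^q.
\end{equation}
The case $q=\infty$ follows by letting $q\to\infty$.

(b) Take $S=T_k$ in \eqref{energy} and let $k\to\infty$.

(c) Let $k=N/(\lambda R)$ and $\phi=T_1((u(t)-k)^+)$, so that $(\z,D\phi)=|D\phi|$. On a ball $B=B_R(x_0)\subset\Omega$, apply Green's formula to $\z$ and to $(x-x_0)/R$:
\[
\lambda\int_Bu\phi+\int_B|D\phi|\le\int_{\partial B}\phi\le\int_B|D\phi|+\frac NR\int_B\phi\,.
\]
Thus $u\le k$, and similarly $u\ge-k$. Now use \eqref{energy} with $S=T_k$.
\end{pf}

\begin{Remark}\rm
In cases (b) and (c) we may let $k\to\infty$ in Definition \ref{defD}. We get $(\z,Du)=|Du|$ and $[\z,\nu]\in\sg(\omega-u)$, which are the conditions of \cite{LS}. The factor $2$ appears in \cite[Section 4]{LS}, though not in the introduction of that paper, and it cannot be lowered. Indeed, in $B_R(0)$ the pair $u=\omega=N/(\lambda R)$ is a solution with $\z=x/R$ and $g=1$, and it gives equality in (b) and (c).
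\end{Remark}

\section{Propagation of Lipschitz regularity}

In this section $\lambda>0$ and $\Gamma$ is of class $C^\infty$. Let $d$ be the distance to $\Gamma$ and $\pi$ the nearest point projection, both smooth on the collar $\{d\le3s_0\}$. There we put $\Pi=I-\nabla d\otimes\nabla d$.

For $i=1,\dots,N$, let $Y_i=e_i-\nu_i\nu$ on $\Gamma$, and extend this field by
\[
Y_i(y-s\nu(y))=(I-sD\nu(y))\,Y_i(y)\,.
\]
These fields span the range of $\Pi$, are orthogonal to $\nabla d$ and commute with it. The last two facts give $DY_i\nabla d=D^2d\,Y_i=-(DY_i)^T\nabla d$, and so
\begin{equation}\label{fermi}
\big(DY_i+(DY_i)^T\big)\nabla d=0\,.
\end{equation}
Let $\chi$ be a smooth cutoff which equals $1$ on $\{d\le2s_0\}$ and is supported in $\{d<3s_0\}$. Let $\eta\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to $d$ near $\Gamma$. We define
\[
X_i=\chi Y_i\,,\qquad X_{N+i}=\eta^2e_i\,,\qquad\w[u]=(X_\alpha\cdot\nabla u)_{\alpha=1}^{2N}\,.
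\]
On $\Gamma$ we have $|\w[u]|=|\nabla_\Gamma u|$.

\subsection{Associated Robin problem}
The key point of the next result is that the Lipschitz constant grows by only $O(\tau)$.

\begin{Proposition}\label{robin}
There is $C_0=C_0(\Omega)$ with the following property. Let $h\in W^{1,\infty}(\Gamma)$, $\tau>0$ and
\[
L=\max\big\{\|\nabla_\Gamma h\|_\infty+C_0\tau\,,\ C_0(\lambda^{-1}+\|h\|_\infty)\big\}\,.
\]
Then there exist $f\in W^{1,\infty}(\Gamma)$ and a solution $(u,\z)$ of $(D_f)$ such that $f+\tau[\z,\nu]=h$ and
\[
\|f\|_\infty\le\|h\|_\infty\,,\qquad\|\nabla_\Gamma f\|_\infty\le L\,,\qquad\|\w[u]\|_\infty\le L\,.
\]
Moreover, $\|u\|_{W^{1,q}(\Omega)}\le C(q,\Omega,\lambda,L)$ for $1\le q<3/2$.
\end{Proposition}

\begin{pf}

\step1{Regularization.}
Take smooth $h_\kappa\to h$ uniformly as $\kappa\to0$, with $\|h_\kappa\|_\infty\le\|h\|_\infty$ and $\limsup\|\nabla_\Gamma h_\kappa\|_\infty\le\|\nabla_\Gamma h\|_\infty$. Consider
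\begin{equation}\label{reg}
\Div\z=\lambda u\ \hbox{ in }\Omega\,,\qquad u+\tau\,\z\cdot\nu=h_\kappa\ \hbox{ on }\Gamma\,,
\end{equation}
where
\[
\z=b\nabla u\,,\qquad b=m^{-1}+\kappa\,,\qquad m=(\kappa^2+\varrho^2)^{1/2}\,,\qquad\varrho=|\nabla u|\,.
\]
This is a uniformly elliptic conormal problem with a strictly convex energy. Its solution satisfies $|u|\le\|h\|_\infty$ by truncation, and it belongs to $C^\infty(\overline\Omega)$ by the classical regularity theory (\cite[Chapter 10]{LU}, \cite{Li}). We omit the index $\kappa$ until Step 4. In Steps 1--3, $C$ depends only on $\Omega$.

We have $D\z=AD^2u$, where $A=bI-m^{-3}\nabla u\otimes\nabla u$. Where $\varrho>0$, put $n=\nabla u/\varrho$ and $P=I-n\otimes n$. Then
\[
A=b\,(I-\theta\,n\otimes n)\,,\qquad1-\theta(\varrho)=\frac{\kappa^2m^{-3}+\kappa}{m^{-1}+\kappa}\in(0,1]\,.
\]
Logarithmic differentiation shows that $|\varrho\theta'|\le3(1-\theta)$. We also set
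\[
\mQ=(I-\theta\,n\otimes n)^{1/2}\,,\qquad\mB=bD^2u\,,\qquad K=|\z|+\lambda|u|\,.
\]
Note that $\tr(\mQ\mB\mQ)=\Div\z=\lambda u$.

Let $X$ be one of the fields $X_\alpha$, let $w=X\cdot\nabla u$, and let $\mS$ be the symmetric part of $DX$. From $\nabla w=D^2u\,X+(DX)^T\nabla u$ we obtain
\begin{equation}\label{Aw}
A\nabla w=\mathcal L_X\z+2\mS\z-\theta\,(\mS n\cdot n)\,\z\,,
\end{equation}
where $\mathcal L_X\z=(X\cdot\nabla)\z-(\z\cdot\nabla)X$. We take the divergence and use
\begin{gather*}
\Div\mathcal L_X\z=\lambda w-\z\cdot\nabla\Div X\,,\\
\z\cdot\nabla\varrho=\varrho\,\mB n\cdot n\,,\qquad(\z\cdot\nabla)n=P\mB n\,.
\end{gather*}
Since $(1-\theta)|\mB n\cdot n|$ and $|P\mB n|$ are at most $|\mQ\mB n|$, this gives
\begin{equation}\label{r}
\Div(A\nabla w)=\lambda w+r\,,\qquad|r|\le C\big(K+|\mQ\mB\mS|+|\mS n|\,|\mQ\mB n|\big)\,.
\end{equation}

\step2{A differential inequality for $\w=\w[u]$.}
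We claim that, at interior points where $\w\ne0$,
\begin{equation}\label{bern}
\tfrac12\Div\big(A\nabla|\w|^2\big)\ge\lambda|\w|^2-CK|\w|\,.
\end{equation}
Let $G=\sum_\alpha A\nabla w_\alpha\cdot\nabla w_\alpha=b\sum_\alpha|\mQ\nabla w_\alpha|^2$. The left-hand side of \eqref{bern} equals $G+\lambda|\w|^2+\sum_\alpha w_\alpha r_\alpha$. From $\mQ\mB X_\alpha=b\,\mQ\nabla w_\alpha-\mQ(DX_\alpha)^T\z$ we get
\begin{gather}
\eta^2|\mQ\mB|\le C(\sqrt{bG}+\eta|\z|)\quad\hbox{in }\Omega\,,\label{H1}\\
|\mQ\mB\Pi|\le C(\sqrt{bG}+|\z|)\quad\hbox{in }\{d<2s_0\}\,.\label{H2}
\end{gather}

Let $\alpha>N$. Then $|\mS_\alpha|\le C\eta$, so $|r_\alpha|\le C(K+\eta^{-1}\sqrt{bG})$ by \eqref{r} and \eqref{H1}. Also $b|w_\alpha|\le\eta^2|\z|$.

Let $\alpha\le N$. Then $b|w_\alpha|\le C|\z|$, and we show that $|r_\alpha|\le C(K+\sqrt{bG})$. On $\{d\ge2s_0\}$ this follows from \eqref{H1}. On $\{d<2s_0\}$, identity \eqref{fermi} gives $\mS_\alpha=\Pi\mS_\alpha\Pi$. Hence, with $\mathbf y=\mQ\mB\nabla d$,
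\[
|r_\alpha|\le C\big(K+|\mQ\mB\Pi|+|\Pi n|\,|\mathbf y|\big)\,.
\]
Put $\mathbf a=\mQ\nabla d$, so that $|\mathbf a|\ge|P\nabla d|=|\Pi n|$. We have
\[
\mathbf y\otimes\mathbf a=\mQ\mB\mQ-\mQ\mB\Pi\mQ\,,
\]
and $\mQ\mB\mQ$ is symmetric with trace $\lambda u$. So the trace and the antisymmetric part of $\mathbf y\otimes\mathbf a$ are bounded by $C(K+|\mQ\mB\Pi|)$. By Lagrange's identity $|\mathbf y|^2|\mathbf a|^2=(\mathbf y\cdot\mathbf a)^2+|\mathbf y\wedge\mathbf a|^2$, the product $|\Pi n|\,|\mathbf y|$ has the same bound. Now \eqref{H2} gives the estimate for $r_\alpha$.

In both cases $|w_\alpha r_\alpha|\le CK|w_\alpha|+C(|w_\alpha|\,|\z|\,G)^{1/2}$, and Young's inequality proves \eqref{bern}.

\step3{The maximum principle.}
Let $\Lambda=\max|\w|$ and $Z=\max|\z|$, and assume $\Lambda>0$. If $\Lambda$ is attained in $\Omega$, then \eqref{bern} gives $\Lambda\le C(Z/\lambda+\|h\|_\infty)$.

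If it is attained on $\Gamma$, then at that point $A\nabla|\w|^2\cdot\nu\ge0$, and $w_\alpha=0$ for $\alpha>N$. For $i\le N$ we have $\mS_i\nu=0$ and $\mathcal L_{Y_i}\z\cdot\nu=Y_i\cdot\nabla_\Gamma(\z\cdot\nu)$. So \eqref{Aw} and \eqref{reg} yield
\[
0\le\frac1\tau\sum_{i\le N}w_i\,(Y_i\cdot\nabla_\Gamma h_\kappa-w_i)+CZ\Lambda\,.
\]
Altogether,
\begin{equation}\label{Lam}
\Lambda\le\max\big\{\|\nabla_\Gamma h_\kappa\|_\infty+C\tau Z\,,\ C(Z/\lambda+\|h\|_\infty)\big\}\,.
\end{equation}

Next, differentiating the equation gives
\begin{equation}\label{boch}
\tfrac12\Div(A\nabla\varrho^2)=\lambda\varrho^2+\sum_kA\nabla\partial_ku\cdot\nabla\partial_ku\ge\lambda\varrho^2\,.
\end{equation}
Thus $\varrho$ attains its maximum on $\Gamma$, where $\kappa\varrho\le\kappa\Lambda+|\z\cdot\nu|$. Since $|\z|\le1+\kappa\varrho$,
\begin{equation}\label{Z}
Z\le1+\kappa\Lambda+\max_\Gamma|\z\cdot\nu|\,.
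\end{equation}

\step4{The limit $\kappa\to0$.}
We have $|\z_\kappa\cdot\nu|\le2\|h\|_\infty/\tau$. So \eqref{Lam} and \eqref{Z} show that $\Lambda$ and $Z$ stay bounded as $\kappa\to0$, for fixed $\tau$. Along a sequence, $u_\kappa\to u$ locally uniformly in $\Omega$, $u_\kappa|_\Gamma\to f$ uniformly, and $\z_\kappa\to\z$ $*$-weakly. As $\kappa\nabla u_\kappa\to0$ locally uniformly, we get $\z\in\mathcal Z$, $\Div\z=\lambda u$ and $f+\tau[\z,\nu]=h$.

Test \eqref{reg} with $u_\kappa$, and use $\z_\kappa\cdot\nabla u_\kappa\ge|\nabla u_\kappa|-\kappa$. By lower semicontinuity,
\[
\V(u,f)+\lambda\int_\Omega u^2\le\int_\Gamma[\z,\nu]f\,.
\]
Hence $(u,\z)$ solves $(D_f)$.

Now $\z_\kappa\cdot\nu=(h_\kappa-u_\kappa)/\tau$ converges uniformly to $[\z,\nu]$, which is bounded by $1$. So \eqref{Z} improves to $\limsup Z\le2$. Then \eqref{Lam} gives $\limsup\Lambda\le L$ with $C_0=2C$, and the bounds for $\nabla_\Gamma f$ and $\w[u]$ follow.

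\step5{Integrability of the gradient.}
Let $\psi\in C_c^1(0,2s_0)$. Multiply \eqref{boch} by $\psi(d)^2\varrho$ and integrate by parts. By Young's inequality,
\[
\lambda\int_\Omega\psi(d)^2\varrho^3\le\int_\Omega\psi'(d)^2\varrho^3\,A\nabla d\cdot\nabla d\le\int_\Omega\psi'(d)^2\big(\kappa\varrho^3+\kappa^2+|\Pi\nabla u_\kappa|^2\big)\,.
\]
Here $|\Pi\nabla u_\kappa|\le C\Lambda$, and $\varrho$ is locally bounded uniformly in $\kappa$. Let $\kappa\to0$. Choose $\psi=1$ on $[s,2s]$, supported in $[s/2,3s]$, with $|\psi'|\le C/s$. For small $s$, with H\"older's inequality for the second bound,
\[
\int_{\{s<d<2s\}}|\nabla u|^3\le\frac Cs\,,\qquad\int_{\{s<d<2s\}}|\nabla u|^q\le Cs^{1-2q/3}\,.
\]
If $q<3/2$, we can sum over dyadic $s$. Away from $\Gamma$ we use $\eta^2|\nabla u|\le L$.
\end{pf}

\subsection{Regularity of the evolution}\

\smallskip
\begin{pf}[Proof of Theorem \ref{T2}]
Let $\tau=T/n$, $t_i=i\tau$ and $h_0=\omega_0$. By Proposition \ref{robin}, there are solutions $(u_i,\z_i)$ of $(D_{h_i})$ with
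\[
h_i+\tau[\z_i,\nu]=h_{i-1}+\int_{t_{i-1}}^{t_i}g\,ds\,.
\]
By induction, $\|h_i\|_\infty\le M:=\|\omega_0\|_\infty+\int_0^T\|g\|_\infty$. Likewise, $\|\nabla_\Gamma h_i\|_\infty$ and $\|\w[u_i]\|_\infty$ are at most
\[
\max\big\{\|\nabla_\Gamma\omega_0\|_\infty,\,C_0(\lambda^{-1}+M)\big\}+C_0T+\int_0^T\|\nabla_\Gamma g\|_\infty\,.
\]
So the $u_i$ are also bounded in $W^{1,q}(\Omega)$, independently of $n$.

The step functions $(u^n,\omega^n)$, equal to $(u_i,h_i)$ on $(t_{i-1},t_i]$, form a solution with forcing $F^n=\omega^n+\int_0^t[\z^n,\nu]$. On that interval, $|F^n-F|\le\tau+\int_{t_{i-1}}^{t_i}\|g\|_\infty$. By \eqref{stab} and Proposition \ref{U}(ii), $\omega^n(t)\to\omega(t)$ in $L^2(\Gamma)$ and $u^n(t)\to u(t)$ in $L^1(\Omega)$ for all $t\in(0,T]$. The bounds pass to the limit, and extend to $t=0$ by continuity.

Finally, the bound for $Y_i\cdot\nabla u$ shows that the functions $y\mapsto u(t,y-s\nu(y))$ are Lipschitz on $\Gamma$ uniformly in $s$. They converge in $L^1(\Gamma)$ to the trace of $u(t)$ as $s\to0$.
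\end{pf}

\begin{Remark}\rm
By density and Theorem \ref{T1}(a) with $q=\infty$, data $\omega_0\in C(\Gamma)$ and $g\in L^1(0,T;C(\Gamma))$ give $\omega\in C([0,T]\times\Gamma)$.
\end{Remark}

\section{The limit as $p$ goes to $1$}

Throughout this section, $p=1+\e$ with $0<\e\le1/8$.

\subsection{The approximating problem}
Let $W_p$ be the space of functions $\phi\in W^{1,p}(\Omega)$ with $\lambda\phi\in L^2(\Omega)$ and $\phi|_\Gamma\in L^2(\Gamma)$. Put
\[
E_p(\phi)=\frac1p\int_\Omega|\nabla\phi|^p+\frac\lambda2\int_\Omega\phi^2\,,\qquad\Phi_p(h)=\inf\{E_p(\phi):\phi\in W_p\,,\ \phi|_\Gamma=h\}\,.
\]
The functional $\Phi_p$ is convex and lower semicontinuous on $L^2(\Gamma)$, and a finite infimum is attained at a unique function. Problem \eqref{Pp} is the equation $\partial_t\omega_p+\partial\Phi_p(\omega_p)\ni g$, with $u_p(t)$ the minimizer for $\omega_p(t)$.

For Lipschitz data, \cite[Th\'eor\`eme 3.6]{Br} gives a unique solution, and
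\[
\|\partial_t\omega_p\|_{L^2(\Sigma_T)}\le\|g\|_{L^2(\Sigma_T)}+(2\Phi_p(\omega_0))^{1/2}\,.
\]
So $v_p=g-\partial_t\omega_p$ is bounded in $L^2(\Sigma_T)$ uniformly in $p$. For almost all $t$,
\begin{equation}\label{sub}
\int_\Gamma v_p\,(\phi-\omega_p)\le E_p(\phi)-E_p(u_p)\qquad\hbox{for all }\phi\in W_p\,.
\end{equation}
This is equivalent to the weak formulation of \eqref{Pp}. Testing that formulation with $\beta$ of the difference of two solutions gives the analogue of \eqref{K}. Hence \eqref{contr} holds for problem \eqref{Pp} with $q=1,2$. It extends the solution map by continuity to the data of Theorem \ref{T3}(a), and this extension is the usual mild solution. For $\lambda>0$ it also defines $u_p\in L^q(Q_T)$.

\subsection{Convergence}
For $h\in L^\infty(\Gamma)$ let
\[
\Phi(h)=\inf\Big\{\V(\phi,h)+\frac\lambda2\int_\Omega\phi^2\Big\}\,.
\]
This functional is $1$-Lipschitz for the $L^1(\Gamma)$ norm. Since $\D\ge0$, the infimum is attained at $U(h)$.

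Let $\Theta(a)=a\log a-a$, so that $\Theta\ge-1$. The function $p\mapsto a^p/p$ is convex, with derivative $\Theta(a)$ at $p=1$. By Taylor's formula,
\begin{equation}\label{taylor}
\e\,\Theta(a)\le\frac{a^p}p-a\le\e\,\Theta(a)+C\e^2(1+a^{5/4})\qquad\hbox{for }a\ge0\,.
\end{equation}

\begin{Proposition}\label{basic}
Let the data be Lipschitz, let $u=U(\omega)$, and put $e=\omega_p-\omega$ and $f=u_p-u$. For almost all $t$ and all $\phi\in W_p$,
\begin{equation}\label{main}
\frac12\frac d{dt}\int_\Gamma e^2+\frac\lambda2\int_\Omega f^2+\e\int_\Omega\Theta(|\nabla u_p|)\le E_p(\phi)-\Phi(\omega)+\int_\Gamma v_p\,(\omega-\phi)\,.
\end{equation}
\end{Proposition}

\begin{pf}
The functions $\omega$ and $u$ are bounded. From $\D(\z;u_p,\omega_p)\ge0=\D(\z;u,\omega)$ we get
\[
\int_\Gamma[\z,\nu]\,e\le E_1(u_p)-\Phi(\omega)-\frac\lambda2\int_\Omega f^2\,.
\]
Add \eqref{sub}, and use $e_t=[\z,\nu]-v_p$ and \eqref{taylor}.
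\end{pf}

\begin{pf}[Proof of Theorem \ref{T3}{\rm(a)}]
Estimate \eqref{contr} holds uniformly in $p$, so we may assume that the data are Lipschitz. Fix $\delta>0$. For each $t$, apply \eqref{approx} to $(u(t),\omega(t))$, then approximate by smooth functions in $W^{1,1}(\Omega)$ and truncate. This gives a Lipschitz function $\phi$ with
\[
\|\phi-\omega(t)\|_{L^2(\Gamma)}<\delta\,,\qquad E_1(\phi)<\Phi(\omega(t))+\delta\,.
\]
Since $\omega\in C([0,T];L^2(\Gamma))$, we can take $\phi$ to be a step function of $t$. Then $E_p(\phi)\to E_1(\phi)$ uniformly in $t$. Integrating \eqref{main}, we obtain
\[
\limsup_{p\to1}\Big(\sup_t\int_\Gamma e^2+\lambda\int_{Q_T}f^2\Big)\le C\delta\,,
\]
with $C$ independent of $\delta$.
\end{pf}

\subsection{The sharp rate}
When $\Gamma$ is smooth, we fix a smooth field $\bar\nu$ on $\R^N$ with $|\bar\nu|\le1$ and $\bar\nu=\nu$ on $\Gamma$.

\medskip
\begin{pf}[Proof of Theorem \ref{T3}{\rm(b)}]
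Let $J=\omega-u|_\Gamma$. By Theorem \ref{T2}, $J(t)$ is bounded in $W^{1,\infty}(\Gamma)$ and $u(t)$ is bounded in $W^{1,5/4}(\Omega)\cap L^\infty(\Omega)$. The constants $C$ below do not depend on $t$, $\e$, $r$ or $\vartheta$. We write $\|\cdot\|_1$ for the norm of $L^1(\Gamma)$.

\step1{Upper bound for the energy of the layer.}
Let $\phi=u+(1-d/\e)^+J\circ\pi$, whose trace is $\omega$. Then
\[
|\nabla\phi|\le|\nabla u|+\big(\e^{-1}|J\circ\pi|+C\big)\chi_{\{d<\e\}}\,.
\]
Using $(a_1+a_2+a_3)^p\le3^\e(a_1^p+a_2^p+a_3^p)$, we find
\[
\int_\Omega|\nabla\phi|^p\le3^\e\Big(\int_\Omega|\nabla u|^p+(1+C\e)\,\e^{-\e}\int_\Gamma|J|^p+C\e\Big)\,.
\]
We have $\e^{-\e}\le1+\e\log(1/\e)+C\e$ and $|J|^p\le|J|+C\e$. Also $\int_\Omega|\nabla u|^p\le\int_\Omega|\nabla u|+C\e$ by \eqref{taylor}, and $\int_\Omega\phi^2\le\int_\Omega u^2+C\e$. Since $\Phi(\omega)=E_1(u)+\|J\|_1$, it follows that
\begin{equation}\label{upper}
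E_p(\phi)-\Phi(\omega)\le\e\log\frac1\e\,\|J\|_1+C\e\,.
\end{equation}

\step2{A logarithmic trace inequality.}
We show that, for $0<r\le r_0(\Omega)<1$,
\begin{equation}\label{logtrace}
\log\frac1r\int_\Gamma|f|\le\int_\Omega\Theta(|\nabla u_p|)+\frac3r\int_\Omega f^2+C\,.
\end{equation}
Let $H(s)=\int_0^{|s|}\log(1+a^2/r)\,da$. Since $\log(1+x^2)\le|x|$,
\[
|s|\log\frac1r-2\le|s|\log\frac1r+2\Theta(|s|)\le H(s)\le\frac{s^2}{\sqrt r}\,.
\]
We use the inequality $\zeta a\le\Theta(a)+\exp\zeta$ twice, with $\zeta=\log(1+f^2/r)$:
\[
|\nabla H(f)|\le\zeta|\nabla u_p|+\zeta|\nabla u|\le\Theta(|\nabla u_p|)+\Theta(|\nabla u|)+2+\frac{2f^2}r\,.
\]
In particular $H(f)\in W^{1,1}(\Omega)$. The divergence theorem applied to $H(f)\bar\nu$ gives
\[
\int_\Gamma H(f)\le\int_\Omega|\nabla H(f)|+\|\Div\bar\nu\|_{L^\infty(\Omega)}\int_\Omega H(f)\,.
\]
As $\int_\Omega\Theta(|\nabla u|)\le C$, we obtain \eqref{logtrace} whenever $\sqrt r\,\|\Div\bar\nu\|_{L^\infty(\Omega)}\le1$.

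\step3{Cancellation of the logarithm.}
Fix $\vartheta>0$ and take $r=\vartheta\e$, with $\e$ small. The trace of $f$ is $J+e$. We insert \eqref{upper} and \eqref{logtrace} in \eqref{main}. The terms $\e\log(1/\e)\|J\|_1$ cancel, and we are left with
\begin{equation}\label{final}
\frac12\frac d{dt}\int_\Gamma e^2+\Big(\frac\lambda2-\frac3\vartheta\Big)\int_\Omega f^2+\e\log\frac1\vartheta\,\|J\|_1\le\e\log\frac1{\vartheta\e}\,\|e\|_1+C\e\,.
\end{equation}
Take $\vartheta=12/\lambda$. The right-hand side is at most $\int_\Gamma e^2+C\e$, and Gronwall's lemma yields \eqref{rate}.

\step4{The case $J\ne0$.}
Integrate \eqref{final} over $(0,T)$. By \eqref{rate}, $\e\log(1/\e)\|e\|_1=o(\e)$ uniformly in $t$. So, for every fixed $\vartheta$,
\[
\liminf_{\e\to0}\frac3{\vartheta\e}\int_{Q_T}f^2\ge\log\frac1\vartheta\int_{\Sigma_T}|J|-CT\,.
\]
The right-hand side is positive for small $\vartheta$.

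\step5{The case $J=0$.}
Now $\Phi(\omega)=E_1(u)$, and we take $\phi=u$ in \eqref{main}. By \eqref{taylor},
\begin{equation}\label{J0}
\frac\lambda{2\e}\int_{Q_T}f^2\le\int_{Q_T}\Theta(|\nabla u|)-\int_{Q_T}\Theta(|\nabla u_p|)+C\e\,.
\end{equation}
In particular, the functions $|\nabla u_p|$ are equi-integrable, and $\nabla u_p\rightharpoonup\nabla u$ in $L^1(Q_T)$. Taking $\phi=u$ in \eqref{sub} gives
\[
E_1(u_p)\le E_1(u)+C\e+\int_\Gamma v_p\,e\,.
\]
Together with \eqref{rate}, this shows that $\limsup\int_{Q_T}|\nabla u_p|\le\int_{Q_T}|\nabla u|$. Every weak limit point of $|\nabla u_p|$ dominates $|\nabla u|$, and so it equals $|\nabla u|$. Since $\Theta$ is convex,
\[
\liminf_{\e\to0}\int_{Q_T}\Theta(|\nabla u_p|)\ge\int_{Q_T}\Theta(|\nabla u|)\,.
\]
Hence the left-hand side of \eqref{J0} tends to $0$.
\end{pf}

\subsection{The case without absorption}
For $\lambda=0$, we replace Theorem \ref{T2} by an $H^1$ estimate. It rests on symmetric inner variations, a device used in \cite{CL} for denoising problems.

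\begin{Proposition}\label{lambda0}
Let $\lambda=0$, let $\Gamma$ be smooth and let the data be Lipschitz. Then $\omega\in L^\infty(0,T;H^1(\Gamma))$ and, for $p$ close to $1$,
\[
\|\omega_p-\omega\|^2_{C([0,T];L^2(\Gamma))}\le C\,(p-1)\,|\log(p-1)|\,.
\]
\end{Proposition}

\begin{pf}
Let $\Psi_s$ be the flow of $X_i$, $i\le N$, and let $j_s$ be its Jacobian on $\Gamma$. Write $\omega^s=\omega\circ\Psi_s$, and similarly for $u$, $g$ and $v=[\z,\nu]$. By a change of variables,
\[
\V(u^s,\omega^s)=\int_\Omega\Big|\operatorname{cof}D\Psi_{-s}\,\frac{Du}{|Du|}\Big|\,|Du|+\int_\Gamma|u-\omega|\,j_{-s}\,.
\]
This is a $C^2$ function of $s$, with second derivative bounded by $C\Phi(\omega)\le C$. Hence $\Phi(\omega^s)+\Phi(\omega^{-s})\le2\Phi(\omega)+Cs^2$. Since $\D\ge0$, we also have $\int_\Gamma v(h-\omega)\le\Phi(h)-\Phi(\omega)$ for all bounded $h$. Therefore
\[
\int_\Gamma(v^sj_s-v)(\omega^s-\omega)=\int_\Gamma v\,(2\omega-\omega^s-\omega^{-s})\ge-Cs^2\,.
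\]
As $|j_s-1|\le C|s|$, the function $y=\|\omega^s-\omega\|_{L^2(\Gamma)}$ satisfies
\[
(y^2)'\le Cs^2+C|s|\,(1+\|\nabla_\Gamma g\|_\infty)\,y\,,\qquad y(0)\le C|s|\,.
\]
So $y\le C|s|$, which is the $H^1$ bound.

Extend $u(t)$ to an exterior collar by $\omega(t)\circ\pi$, and call the extension $\tilde u$. Its variation on the $3\e$-neighbourhood of $\Omega$ is at most $\Phi(\omega)+C\e$. Let $\rho_\e$ be a standard mollifier of radius $\e$, and put
\[
\phi(x)=(\tilde u*\rho_\e)(x+2\e\bar\nu(x))\,.
\]
For $x\in\Gamma$, only exterior values of $\tilde u$ enter this average. Hence
\[
\|\phi-\omega\|_{L^2(\Gamma)}\le C\e\,,\qquad\int_\Omega|\nabla\phi|\le\Phi(\omega)+C\e\,,\qquad|\nabla\phi|\le\frac C\e\,.
\]
Thus $E_p(\phi)\le(C/\e)^\e\int_\Omega|\nabla\phi|\le\Phi(\omega)+C\e\log(1/\e)$, and it remains to integrate \eqref{main}.
\end{pf}

\begin{thebibliography}{99}

\bibitem{ABCM} F. Andreu, C. Ballester, V. Caselles and J.M. Maz\'on, \emph{The Dirichlet problem for the total variation flow}, J. Funct. Anal. 180 (2001), 347--403.

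\bibitem{ACM} F. Andreu, V. Caselles and J.M. Maz\'on, \emph{Parabolic Quasilinear Equations Minimizing Linear Growth Functionals}, Birkh\"auser, 2004.

\bibitem{AIMT} F. Andreu, N. Igbida, J.M. Maz\'on and J. Toledo, \emph{A degenerate elliptic-parabolic problem with nonlinear dynamical boundary conditions}, Interfaces Free Bound. 8 (2006), 447--479.

\bibitem{An} G. Anzellotti, \emph{Pairings between measures and bounded functions and compensated compactness}, Ann. Mat. Pura Appl. 135 (1983), 293--318.

\bibitem{BC} Ph. B\'enilan and M.G. Crandall, \emph{Completely accretive operators}, in: Semigroup Theory and Evolution Equations, Dekker, 1991, 41--75.

\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{CL} A. Chambolle and M. {\L}asica, \emph{Inclusion and estimates for the jumps of minimizers in variational denoising}, preprint, 2023.

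\bibitem{HM} D. Hauer and J.M. Maz\'on, \emph{The Dirichlet-to-Neumann operator associated with the $1$-Laplacian and evolution problems}, Calc. Var. Partial Differential Equations 61 (2022); arXiv:1910.12219.

\bibitem{LU} O.A. Ladyzhenskaya and N.N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.

\bibitem{LS} M. Latorre and S. Segura de Le\'on, \emph{Elliptic $1$-Laplacian equations with dynamical boundary conditions}, J. Math. Anal. Appl. 464 (2018); arXiv:1801.03447.

\bibitem{Li} G.M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988), 1203--1219.

\bibitem{MP} S. Moll and F. Petitta, \emph{Large solutions for the elliptic $1$-Laplacian with absorption}, J. Anal. Math. 125 (2015); arXiv:1409.8465.

\bibitem{PW} Y. Peres and H. Wang, \emph{Explosion versus decay for boundary derivatives of $p$-harmonic functions as $p$ tends to $1$: nonlocality}, arXiv:2605.03322.

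\bibitem{Po} A. Porretta, \emph{On the regularity of the total variation minimizers}, Commun. Contemp. Math. 23 (2021); arXiv:1909.01695.

\bibitem{Si} L. Simon, \emph{Boundary regularity for solutions of the non-parametric least area problem}, Ann. of Math. 103 (1976), 429--455.

\bibitem{To} J.M. T\"olle, \emph{Convergence of solutions to the $p$-Laplace evolution equation as $p$ goes to $1$}, arXiv:1103.0229.

\end{thebibliography}

\end{document}
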